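\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\U{{\bf U}}
\def\Sg{\Sigma}
\def\Om{\Omega}
\def\om{\omega}
\def\Hc{\mathcal{H}_b^c}
\def\Jb{\tilde{\mathcal{J}}_b}
\def\diag{{\rm diag}}

\title{Multiple brake orbits on compact convex reversible hypersurfaces in $\R^{2n}$ without central symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sg\subset\R^{2n}$ be a $C^2$ compact convex hypersurface of positive curvature which is invariant under $N=\diag(-I_n,I_n)$. It is known that $\Sg$ carries $n$ geometrically distinct brake orbits if it is symmetric about a point. We prove the same sharp bound when the symmetry is the reflection of the configuration space in a line, or in a plane, provided in the second case that the fixed part of $\Sg$ is smooth. No pinching or nondegeneracy is assumed. For an arbitrary $\Sg$, with no symmetry besides $N$, we prove the bound $n$ for a count weighted by Floquet multipliers. In particular, $\Sg$ carries $n$ brake orbits unless one of its brake orbits has at least four multipliers which are roots of unity of even order.
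\end{abstract}

\noindent{\bf Key words:} Brake orbit, Seifert conjecture, Maslov-type index, Critical group, Smith theory

\section{Introduction}

Let $V\in C^2(\R^n,\R)$, and let $\Om$ be a bounded component of $\{V<h\}$. A {\it brake orbit} in $\Om$ is a nonconstant curve $q:\R\to\bar\Om$ which satisfies, for some $\tau>0$,
\begin{equation}\label{1.1}
\ddot q+V'(q)=0,\qquad \tfrac12|\dot q|^2+V(q)=h,\qquad \dot q(0)=\dot q(\tau/2)=0.
\end{equation}
We write $\tilde{\mathcal O}(\Om)$ for the set of brake orbits in $\Om$, two of them being identified when their images agree.

The problem has a more general Hamiltonian form. Write $x=(p,q)\in\R^n\times\R^n$ and put
$$J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},\qquad N=\begin{pmatrix}-I_n&0\\0&I_n\end{pmatrix},\qquad L_0=\{0\}\times\R^n,\qquad L_1=\R^n\times\{0\}.$$
Let $\Hc(2n)$ be the set of $C^2$ compact convex hypersurfaces $\Sg\subset\R^{2n}$ which have positive Gaussian curvature, enclose the origin and satisfy $N\Sg=\Sg$. Let $H$ be the square of the gauge function of $\Sg$. A {\it brake orbit} on $\Sg$ is a periodic solution of
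\begin{equation}\label{1.2}
\dot x=JH'(x),\qquad H(x)=1,\qquad x(-t)=Nx(t).
\end{equation}
Its minimal period is denoted by $\tau_x$. The orbit meets $L_0$ only at $x(0)$ and $x(\tau_x/2)$, so $\bar x=x(\cdot+\tau_x/2)$ is the only other brake orbit with the same image. Brake orbits with different images are {\it geometrically distinct}, and $\Jb(\Sg)$ is the set of classes $[x]=\{x,\bar x\}$. If $\Om$ is convex, $0\in\Om$ and $V''>0$ on $\bar\Om$, then the energy surface of (\ref{1.1}) belongs to $\Hc(2n)$ and the two notions of brake orbit correspond.

In 1948 H. Seifert \cite{Se} found one brake orbit in an analytic potential well homeomorphic to a ball, and suggested that there should be $n$. The corresponding conjecture for convex hypersurfaces is
\begin{equation}\label{1.3}
{}^\#\Jb(\Sg)\ge n\qquad\mbox{for every }\Sg\in\Hc(2n).
\end{equation}
One brake orbit exists by P. Rabinowitz \cite{Ra}. Under pinching conditions $n$ orbits were obtained by A. Szulkin \cite{Sz}, and for potential wells by A. Ambrosetti, V. Benci and Y. Long \cite{ABL}. A proof of Seifert's conjecture for classical Hamiltonians is announced in the preprint \cite{GGP}. It does not concern general reversible hypersurfaces, and we do not use it.

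For centrally symmetric $\Sg\in\Hc(2n)$ with $n\ge2$, Y. Long, D. Zhang and C. Zhu \cite{LZZ} proved the bound $2$. It was raised to $[n/2]+1$ by C. Liu and D. Zhang \cite{LZ1}, to $[(n+1)/2]+1$ by Zhang and Liu \cite{ZL}, and finally to $n$ by Liu and Zhang \cite{LZ2}. R. Gao and X. Li \cite{GL1} extended the last result to smooth, centrally symmetric, real dynamically convex hypersurfaces.

Less is known when $-\Sg\ne\Sg$. For smooth $\Sg$ and $n=2$, U. Frauenfelder and J. Kang \cite{FK} showed that there are two or infinitely many brake orbits. Gao and Li \cite{GL2} recently obtained three brake orbits for $n\ge3$. They also obtained $n$ brake orbits when all iterates of all brake orbits are nondegenerate.

Our purpose is to reach the bound $n$ without central symmetry while allowing degenerate orbits. We need two definitions.

\begin{definition}
The group $O(n)$ acts on $\R^{2n}$ by $A(p,q)=(Ap,Aq)$. We call $A\in O(n)$ a {\it symmetry} of $\Sg$ if $A\Sg=\Sg$. For a group $\Gamma$ of symmetries we put
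$$F_\Gamma=\{q\in\R^n\mid Aq=q\mbox{ for all }A\in\Gamma\},\qquad \Sg^\Gamma=\Sg\cap(F_\Gamma\times F_\Gamma).$$
\end{definition}

Let $\gamma_x$ be the fundamental solution of $\dot y=JH''(x(t))y$. By homogeneity, $M_x=\gamma_x(\tau_x)$ is the identity on the symplectic plane spanned by $x(0)$ and $\dot x(0)$. The remaining $2n-2$ eigenvalues of $M_x$, counted with algebraic multiplicity, are called the {\it multipliers} of $x$.

\begin{definition}
If some multiplier of $x$ is a root of unity of odd order (possibly $1$), let $2\kappa(x)$ be the number of multipliers which are roots of unity of even order. Otherwise let $2\kappa(x)$ be the number of multipliers which are roots of unity of order divisible by $4$.
\end{definition}

We can now state the main results.

\begin{theorem}\label{T1}
Let $\Sg\in\Hc(2n)$, and let $\Gamma$ be a group of symmetries of $\Sg$ generated by commuting involutions. Suppose that $\dim F_\Gamma\le1$, or that $\dim F_\Gamma=2$ and $\Sg^\Gamma$ is $C^\infty$. Then
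$${}^\#\Jb(\Sg)\ge n.$$
\end{theorem}

\begin{corollary}\label{C1}
Suppose that $\Om$ is convex and $V''>0$ on $\bar\Om$. Suppose also that $\Om$ and $V$ are invariant under
$$(q',q'')\mapsto(q',-q''),\qquad (q',q'')\in\R^m\times\R^{n-m},$$
for some $m\le2$, and that $V(\cdot,0)$ is $C^\infty$ if $m=2$. Then ${}^\#\tilde{\mathcal O}(\Om)\ge n$.
\end{corollary}

\begin{remark}
The hypothesis of \cite{LZZ,LZ1,ZL,LZ2} is the case $\Gamma=\{\pm I_n\}$, that is, $m=0$. For $m>0$ there are brake orbits fixed pointwise by $\Gamma$, and they may be arbitrarily degenerate. The bound $n$ is attained by ellipsoids whose frequencies have pairwise irrational ratios.
\end{remark}

The second theorem applies to every convex reversible hypersurface.

\begin{theorem}\label{T2}
For every $\Sg\in\Hc(2n)$,
$$\sum_{[x]\in\Jb(\Sg)}\max\{1,\kappa(x)\}\ge n.$$
The inequality remains true if the summand is replaced by $1$ for every $x$ such that $Ax\ne x$ for some symmetry $A$ of $\Sg$.
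\end{theorem}

\begin{corollary}\label{C2}
Let $\Sg\in\Hc(2n)$. Suppose that each brake orbit on $\Sg$ has one of the following properties:

(a) at most two of its multipliers are roots of unity of even order;

(b) those of its multipliers which are roots of unity have order congruent to $2$ modulo $4$.

\noindent Then ${}^\#\Jb(\Sg)\ge n$.
\end{corollary}

\begin{remark}
Property (a) puts no restriction on the multiplier $1$ or on any other root of unity of odd order. It holds under the nondegeneracy hypothesis of \cite[Theorem B]{GL2}. We do not prove (\ref{1.3}) in full for $n\ge4$; the remaining obstacle is described in Remark \ref{R32}.
\end{remark}

\begin{example}
Let $n\ge3$, let $r_1,\dots,r_n>0$ be arbitrary, and put
$$V(q)=\tfrac12\sum_{j=1}^n r_j^2q_j^2+q_1^3+q_2^3+q_1\sum_{j=3}^nq_j^2+W(q),$$
where $W(q)=O(|q|^4)$ is smooth and even in $q''=(q_3,\dots,q_n)$. For small $h>0$ the well around $0$ is not centrally symmetric. By Corollary \ref{C1} it contains $n$ brake orbits, whatever the resonances among the $r_j$.
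\end{example}

The proofs start from the fact that, if $\Jb(\Sg)$ is finite, then every sublevel set of the dual action is a mod $2$ homology sphere. In Floer-theoretic form this is due to Gao and Li \cite{GL1}, who followed the work of E. \c{C}ineli, V. Ginzburg and B. G\"urel \cite{CGG} on closed orbits. We give a variational proof in Section 2, since we need it for $C^2$ hypersurfaces and together with the action of $\Gamma$. Across a common index jump the dimension of the sphere rises by at least $n$, and each orbit contributes at most once. The problem is therefore to bound the contribution of one orbit. For nondegenerate orbits this is done in \cite{GL2} by passing repeatedly from an iterate to its double, and we adopt that scheme. The new points are the control of degrees when a degenerate orbit is doubled (Lemma \ref{double} and Theorem \ref{key}), and the comparison of $\Sg$ with $\Sg^\Gamma$.

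\section{Index theory and critical groups of brake orbits}

Both theorems are trivial if $\Jb(\Sg)$ is infinite. From now on we fix $\Sg\in\Hc(2n)$, $n\ge1$, and {\it assume that $\Jb(\Sg)$ is finite}. Cohomology is \v{C}ech cohomology with coefficients in $\Z_2$, and the dimension of a graded space is its total dimension.

We first recall Clarke's dual principle (cf. \cite{Ek,LZZ}). The Legendre transform $G$ of $H$ is $N$-invariant, positively homogeneous of degree two, uniformly convex, $C^{1,1}$, and $C^2$ away from $0$. Let
$$E=\Big\{u\in L^2(\R/\Z,\R^{2n})\ \Big|\ u(-t)=Nu(t),\ \int_0^1u\,dt=0\Big\},$$
and let $\Pi u\in E$ be the primitive of $Ju$ with mean zero. The operator $\Pi$ is compact and self-adjoint. For $a>0$ put
$$Q(u)=\frac12\int_0^1\langle u,\Pi u\rangle dt,\qquad \Psi_a(u)=\int_0^1G(u)\,dt-aQ(u),\qquad X^a=\{\Psi_a<0\}.$$
Thus $X^a=\{\Phi<a\}$, where $\Phi=\int_0^1G(u)dt/Q(u)$ is defined on $\{Q>0\}$ and is constant on rays.

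A point $u$ with $\Phi(u)=a$ is critical exactly when $y=G'(u)$ solves $\dot y=aJH'(y)$. Hence the critical rays of $\Phi$ are
$$x^k:=\{\lambda H'(x(k\tau_x\,\cdot))\mid\lambda>0\},\qquad \Phi(x^k)=k\tau_x,$$
where $x$ is a brake orbit and $k\in\N$. Each class $[x]$ gives two rays $x^k$ and $\bar x^k$ at the level $k\tau_x$. We denote by $i(x^k)$ and $\nu(x^k)+1$ the index and the nullity of the form
\begin{equation}\label{2.1}
\xi\mapsto\int_0^1\big(\langle H''(x(at))^{-1}\xi,\xi\rangle-a\langle\xi,\Pi\xi\rangle\big)dt,\qquad a=k\tau_x,
\end{equation}
on $E$. The {\it critical group} of a critical ray $u$ at level $a$ is $C^*(u)=H^*(X^a\cup u,X^a)$.

The maps $\iota_ku(t)=u(kt)$ satisfy $\Phi\circ\iota_k=k\Phi$. The involution $\sigma u(t)=u(t+\frac12)$ preserves $\Phi$, and its fixed space is $\iota_2E$. Therefore
\begin{equation}\label{2.2}
(X^{2a})^\sigma=\iota_2X^a,\qquad x^{2k}=\iota_2x^k,\qquad \sigma x^k=\bar x^k\ \mbox{ for odd }k.
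\end{equation}
The symmetries of $\Sg$ act on $E$ pointwise and also preserve $\Phi$.

\begin{lemma}\label{red}
Fix $b>0$, and let $E_0\subset E$ consist of the trigonometric polynomials of degree at most $\ell$, with $\ell$ large. There is a $C^1$ function $\varphi$ on an open subset of the unit sphere of $E_0$, invariant under $\sigma$ and the symmetries of $\Sg$, with the following properties.

(i) For $a<b$ the set $\{\varphi\le a\}$ is compact, and projection followed by normalization is an equivariant homotopy equivalence $X^a\to\{\varphi<a\}$.

(ii) The critical points of $\varphi$ correspond to the critical rays of $\Phi$ below $b$, and the pairs defining their critical groups are equivariantly homotopy equivalent.

(iii) Near the point corresponding to $x^k$ the function $\varphi$ is $C^2$, with Morse index $i(x^k)$ and nullity $\nu(x^k)$ at that point.
\end{lemma}

\begin{proof}
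Let $E_1=E_0^\perp$, with orthogonal projection $P_1$. For large $\ell$ and $0\le a\le b$, the function $\Psi_a$ is uniformly convex on each fibre $v+E_1$, $v\in E_0$. Its minimum point $v+h_a(v)$ is unique and continuous in $(a,v)$, so the minimum value $\psi_a(v)$ is $C^1$.

For $v\ne0$ the function $a\mapsto\psi_a(v)$ is concave and positive at $0$. If $\psi_b(v)<0$ it has a unique zero $\varphi(v)\in(0,b)$, at which $\partial_a\psi=-Q(v+h_a(v))<0$. So $\varphi$ is $C^1$ and homogeneous of degree zero. On the unit sphere we have $\{\varphi<a\}=\{\psi_a<0\}$ and $\{\varphi\le a\}=\{\psi_a\le0\}$ for $a<b$. The fibres of $X^a$ are convex, and contracting them linearly to the section $v\mapsto v+h_{\varphi(v)}(v)$ proves (i) and (ii).

A critical point $u$ of $\Phi$ is continuous and nowhere zero. Near it, the equation
$$P_1\big(G'(v+h)-a\Pi(v+h)\big)=0$$
is of class $C^1$ in the space of continuous loops. Its derivative in $h$ is Fredholm of index zero, and is injective by convexity. By the implicit function theorem $h_a(v)$ is $C^1$ there, so $\psi$ and $\varphi$ are $C^2$. At the critical point $\varphi''=\psi_a''/Q(u)$. The form $\psi_a''$ has the index and nullity of (\ref{2.1}), because (\ref{2.1}) is positive on $E_1$. Restriction to the sphere removes the radial null vector.
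\end{proof}

Ordinary Morse theory for isolated critical points \cite{Ch,MW} now applies. The critical groups are finite dimensional and the Morse inequalities hold. Write $a+$ for $a+\epsilon$ with $\epsilon>0$ small. Restriction gives an isomorphism
\begin{equation}\label{2.3}
H^*(X^{a+},X^a)\cong\bigoplus_{u}C^*(u),
\end{equation}
where $u$ runs over the critical rays at level $a$. Moreover $\Phi$ attains its minimum, which is $\tau_0:=\min_x\tau_x$.

For $\om$ in the unit circle $\U$, let $i_\om$ be the Maslov-type $\om$-index of $\gamma_x|_{[0,\tau_x]}$, and let $\nu_\om=\dim_\C\ker(M_x-\om I)$. These numbers are the same for $x$ and $\bar x$. We use the following facts from \cite[Chapter I]{Ek} and \cite[Chapters 5, 9 and 15]{Lo}.

\medskip
(I1) For $\om\ne1$, the numbers $i_\om$ and $\nu_\om$ are the index and nullity of the Hermitian form (\ref{2.1}), with $k=1$, on the space $E_\om$ of $\C^{2n}$-valued functions with $\xi(t+1)=\om\xi(t)$. Here $\Pi\xi$ is the primitive of $J\xi$ which lies in $E_\om$.

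(I2) The function $\om\mapsto i_\om$ is locally constant off the spectrum of $M_x$. Its one-sided limits are $i_\om+S^\pm(\om)$, where $S^\pm$ are the splitting numbers.

(I3) We have $i_1\ge n$ by convexity, and $S^+(1)\ge1$ because $M_x$ splits off $I_2$. Hence $i_+(x):=\lim_{\theta\to0^+}i_{e^{\sqrt{-1}\theta}}\ge n+1$.

(I4) If $\det(M_x+I)>0$, then $i_{-1}$ is even.
\medskip

Put $i^-(x)=i(x^2)-i(x^1)$ and $\nu^-(x)=\nu(x^2)-\nu(x^1)$. The next lemma is the Bott-type formula of \cite{LZ1} in our notation.

\begin{lemma}\label{bott}
Let $\epsilon_k=1$ for even $k$ and $\epsilon_k=0$ for odd $k$. Then
$$i(x^k)=i(x^1)+\epsilon_ki^-(x)+\sum_{\om^k=1,\ {\rm Im}\,\om>0}i_\om,\qquad
\nu(x^k)=\nu(x^1)+\epsilon_k\nu^-(x)+\sum_{\om^k=1,\ {\rm Im}\,\om>0}\nu_\om.$$
Moreover $i^-(x)+i^-(\bar x)=i_{-1}$, and $2\nu^-(x)$ is at most the multiplicity of the multiplier $-1$. If $\nu(x^1)>0$, then $1$ is a multiplier of $x$.
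\end{lemma}

\begin{proof}
After rescaling time, the form of $x^k$ is a positive multiple of the form of $x^1$ on $k$-periodic functions. These split orthogonally into the spaces $E_\om$ with $\om^k=1$. For ${\rm Im}\,\om>0$, the real functions in $E_\om\oplus E_{\bar\om}$ with $\xi(-t)=N\xi(t)$ make up a real form of $E_\om$. By (I1) this gives the two formulas.

The real functions in $E_{-1}$ split orthogonally according to $\xi(-t)=\pm N\xi(t)$. The first summand has index $i^-(x)$ and nullity $\nu^-(x)$. On the second one $\xi(\frac12-t)=N\xi(\frac12+t)$, so its index is $i^-(\bar x)$.

Finally, null vectors correspond to solutions of the linearized equation. Thus $\nu^-(x)=\dim(L_0\cap\ker(M_x+I))$. This space is isotropic in the generalized eigenspace of $-1$, which is symplectic. Likewise $\nu(x^1)+1=\dim(L_0\cap\ker(M_x-I))$, while $L_0$ meets the plane spanned by $x(0)$ and $\dot x(0)$ in a line.
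\end{proof}

Fix $D\in\N$ divisible by $4$ and by the order of every root of unity which is a multiplier of some brake orbit on $\Sg$.

\begin{lemma}\label{GM}
If $g=\gcd(k,D)$, then $C^{*+i(x^k)}(x^k)\cong C^{*+i(x^g)}(x^g)$. In particular the dimensions of the critical groups are uniformly bounded.
\end{lemma}

\begin{proof}
We follow Gromoll and Meyer \cite{GM}. Lemma \ref{bott} gives $\nu(x^k)=\nu(x^g)$. The subspace $E'=\iota_{k/g}E$ is preserved by $\nabla\Psi_a$ and by $P_1$. Hence $h_a$ maps $E_0\cap E'$ into $E'$, and $\nabla\varphi$ is tangent to $E_0\cap E'$. The restriction of $\varphi$ to this subspace is $k/g$ times a reduced function for $x^g$. As the nullities agree, $\varphi$ and its restriction have the same Lyapunov--Schmidt reduction to the kernel of the Hessian. The shifting theorem \cite[Chapter 8]{MW} completes the proof.
\end{proof}

Next we recall what we need from Smith theory; see \cite{AP}. Let $\Lambda\cong\Z_2^r$ act linearly on a finite dimensional space. Let $Z$ be an invariant pair of open sets, or of compact sets, with $\dim H^*(Z)<\infty$. Its Borel cohomology $H_\Lambda^*(Z)$ is a finitely generated module over the polynomial ring $H^*(B\Lambda)$.

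\medskip
(S1) The restriction $H^*_\Lambda(Z)\to H^*(Z^\Lambda)\otimes H^*(B\Lambda)$ becomes an isomorphism when the nonzero elements of $H^1(B\Lambda)$ are inverted. Also $\dim H^*(Z^\Lambda)\le\dim H^*(Z)$.

(S2) If $\dim H^*(Z)=1$, then $H^*_\Lambda(Z)$ is free on one generator, which restricts to the generator of $H^*(Z)$.

(S3) If $r=1$, then $H^*(B\Lambda)=\Z_2[w]$ and $H^*_\Lambda(Z)$ is a direct sum of graded cyclic modules. By the Gysin sequence, $H^*(Z)$ has a basis consisting of one class of degree $c$ for each free summand generated in degree $c$, and two classes of degrees $c$ and $c+l-1$ for each summand $\Z_2[w]/(w^l)$ generated in degree $c$.
\medskip

By Lemma \ref{red} these facts apply to the pairs $(E,X^a)$. They also apply to the critical group of a $\Lambda$-fixed critical ray. Indeed, that group is computed by a compact invariant Gromoll--Meyer pair, whose fixed part is a Gromoll--Meyer pair for the restricted function \cite[Chapter I]{Ch}. We write $C^*_\Lambda(u)$ for the Borel version of $C^*(u)$.

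The {\it width} of a two-dimensional graded space is the absolute difference of the degrees of a homogeneous basis.

\begin{lemma}\label{double}
Put $o=i(x^{2k})-i(x^k)$ and $z=\nu(x^{2k})-\nu(x^k)$. The number $\dim C^*(x^{2k})-\dim C^*(x^k)$ is even and nonnegative. Furthermore:

(i) If $C^*(x^k)$ and $C^*(x^{2k})$ are one-dimensional, in degrees $c$ and $c'$, then $o\le c'-c\le o+z$.

(ii) If $C^*(x^k)=0$ and $\dim C^*(x^{2k})=2$, then the width of $C^*(x^{2k})$ is at most $z-1$.

(iii) If both groups are two-dimensional, then the width of $C^*(x^{2k})$ exceeds that of $C^*(x^k)$ by at most $z$.
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{2.2}), (S1) and (S3). Let $\mathcal M=C^*(x^k)\otimes\Z_2[w]$, and let $\rho:C^*_\sigma(x^{2k})\to\mathcal M$ be the restriction to the fixed set. We claim that
\begin{equation}\label{2.4}
w^z\ker\rho=0,\qquad w^{o+z}\mathcal M\subset{\rm im}\,\rho\subset w^o\mathcal M.
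\end{equation}

By the equivariant splitting lemma, near the critical point $\varphi$ is equivariantly conjugate to
$$2k\tau_x+f(y)-|y_-|^2+|y_+|^2.$$
Here $y$, $y_-$ and $y_+$ range over the null, negative and positive spaces of the Hessian. The $(-1)$-eigenspace of $\sigma$ has dimension $z$ in the null space and dimension $o$ in the negative space. Let $(W,W_-)$ be a compact invariant Gromoll--Meyer pair for $f$. The equivariant Thom class of the negative space restricts to $w^o$ times the Thom class of its fixed subspace. Under the two Thom isomorphisms we therefore have $\rho=w^o\rho_0$, where
$$\rho_0:H^*_\sigma(W,W_-)\to H^*_\sigma(W^\sigma,W_-^\sigma)$$
is the restriction. The kernel and cokernel of $\rho_0$ are subquotients of
$$H^*_\sigma(W,W_-\cup W^\sigma)=H_c^*(Y/\sigma),\qquad Y=W\setminus(W_-\cup W^\sigma).$$
Projection to the $(-1)$-eigenspace, followed by normalization, maps $Y$ equivariantly to $S^{z-1}$. Hence $w^z=0$ in $H^*(Y/\sigma)$; if $z=0$, then $Y$ is empty. So $w^z$ annihilates the kernel and cokernel of $\rho_0$. Since $\mathcal M$ is free, (\ref{2.4}) follows.

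In case (i), $\rho$ sends the generator to $w^{c'-c}$ times the generator of $\mathcal M$, and (\ref{2.4}) gives the result.

In case (ii), $\mathcal M=0$ and $C^*_\sigma(x^{2k})\cong\Z_2[w]/(w^l)$ for some $l\ge1$. The width is $l-1$ by (S3), and $l\le z$ by (\ref{2.4}).

In case (iii), $C^*_\sigma(x^{2k})$ is free of rank two and $\rho$ is injective. Let $c_1\le c_2$ be the degrees of $C^*(x^k)$, and let $c_1'\le c_2'$ be those of $C^*(x^{2k})$. The second inclusion in (\ref{2.4}) gives $c_1'\ge c_1+o$. By the first inclusion, ${\rm im}\,\rho$ is two-dimensional in degree $c_2+o+z$, so $c_2'\le c_2+o+z$.
\end{proof}

Put $\mathcal V^*(a)=H^*(E,X^a)$. For $a\le\tau_0$ the set $X^a$ is empty, and $\mathcal V^*(a)$ is $\Z_2$ in degree $0$. The following lemma replaces the uniform vanishing of Floer homology used in \cite{CGG,GL1}. Its sums run over critical rays.

\begin{lemma}\label{depth}
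For $a>\tau_0$ and every $j$,
$$\dim\mathcal V^j(a)\le\sum_{a\le\Phi(u)\le a+\tau_0}\dim C^j(u),\qquad
\dim\mathcal V^{j+1}(a)\le\sum_{a-\tau_0\le\Phi(u)<a}\dim C^j(u).$$
\end{lemma}

\begin{proof}
We first show that the inclusion $X^a\subset X^{a+c}$ is null-homotopic for all $a>0$ and $c>\tau_0$. Represent $u\in E$ by $\tilde u(s)=u(s/a)$, $0\le s\le a/2$. The only constraint on $\tilde u$ is $\int\tilde u\,ds\in L_1$. Since $\Pi u(0)\in L_0=L_1^\perp$, we have
$$a\Psi_a(u)=\int_0^{a/2}\Big(2G(\tilde u(s))-\Big\langle\tilde u(s),J\int_0^s\tilde u\Big\rangle\Big)ds.$$
Represent $v\in E$ in the same way on $[0,c/2]$. Let $u*_cv\in E$ be represented on $[0,(a+c)/2]$ by $\tilde u$ followed by $\tilde v$. The cross term $\langle\int\tilde v,J\int\tilde u\rangle$ vanishes because $L_1$ is Lagrangian. Thus
$$(a+c)\Psi_{a+c}(u*_cv)=a\Psi_a(u)+c\Psi_c(v).$$
Choose $v\in X^c$. The homotopy $u*_s0$, $0\le s\le c$, followed by $((1-\lambda)u)*_c(\lambda v)$, $0\le\lambda\le1$, contracts $X^a$ inside $X^{a+c}$.

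Consequently $\mathcal V^*(a+c)\to\mathcal V^*(a)$ is zero. This also holds when $X^a$ is empty, since $X^{a+c}$ is not. By the exact sequence of a triple, $\mathcal V^j(a)$ embeds in $H^j(X^{a+c},X^a)$, and $\mathcal V^{j+1}(a+c)$ is a quotient of that group. Now take $c$ close to $\tau_0$ and apply the Morse inequalities.
\end{proof}

Fix $\delta>0$ such that $2\delta<\tau_0$, and $2\delta<\tau_x-\tau_0$ whenever $\tau_x>\tau_0$. Let $\mathcal A_x$ be the set of $\alpha\in(0,\frac12)$ such that $e^{2\pi\sqrt{-1}\alpha}$ is a multiplier of $x$. We call $T>\tau_0$ {\it $\eta$-recurrent} if all the numbers
$$\frac{T}{D\tau_x},\qquad\frac{T\alpha}{2\tau_x}\qquad([x]\in\Jb(\Sg),\ \alpha\in\mathcal A_x)$$
lie within $\eta$ of $\Z$. Linear flows on tori are uniformly recurrent, so every sufficiently long interval in $(\tau_0,\infty)$ contains such a $T$. Let $K_x$ be the multiple of $D$ nearest to $T/\tau_x$. The next lemma is a form of the common index jump theorem of \cite{LoZ,LZ1}, with the actions matched as in \cite{CGG}.

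\begin{lemma}\label{rec}
Let $l_0\in\N$, let $\eta$ be sufficiently small, and let $T$ be $\eta$-recurrent. Then $|K_x\tau_x-T|<\delta/2$ for all $x$, and there are even integers $R_x=R_{\bar x}$ such that
\begin{equation}\label{2.5}
C^{*+R_x}(x^{K_x+l})\cong C^*(x^l)\quad(1\le l\le l_0),\qquad C^{*+R_x-i_+(x)}(x^{K_x-1})\cong C^*(x^1).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear. Let $i_*$ be the limit of $i_\om$ as $\om\to-1$, $\om\ne-1$, and put $S_\alpha^\pm=S^\pm(e^{2\pi\sqrt{-1}\alpha})$. By (I2) we have $i_+(x)=i_*+\sum_\alpha(S^-_\alpha-S^+_\alpha)$ and
$$\sum_{\om^k=1,\ {\rm Im}\,\om>0}i_\om=i_*(\lceil k/2\rceil-1)+\sum_{\alpha\in\mathcal A_x}\Big(S^-_\alpha(\lceil k\alpha\rceil-1)-S^+_\alpha\lfloor k\alpha\rfloor\Big).$$
Each $K_x\alpha$ lies within $(D+2)\eta$ of an even integer $n_\alpha$, and equals $n_\alpha$ if $\alpha$ is rational. So for small $\eta$ and $1\le|l|\le l_0$ we have $\lfloor(K_x+l)\alpha\rfloor=n_\alpha+\lfloor l\alpha\rfloor$, and similarly for $\lceil\,\cdot\,\rceil$. The integer
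$$R_x=i_*K_x/2+\sum_\alpha(S_\alpha^--S_\alpha^+)n_\alpha$$
is even, and Lemma \ref{bott} gives
$$i(x^{K_x+l})=R_x+i(x^l)\quad(1\le l\le l_0),\qquad i(x^{K_x-1})=R_x+i(x^1)-i_+(x).$$
Since $D$ divides $K_x$, Lemma \ref{GM} yields (\ref{2.5}).
\end{proof}

We call $T$ a {\it jump time} if it is $\eta$-recurrent with $\eta$ as in Lemma \ref{rec} for some $l_0\ge1$. The critical values in $[T-\delta,T+\delta]$ are then exactly the numbers $K_x\tau_x$. We say that $x$ {\it carries} the level $k\tau_x$ if $C^*(x^k)\oplus C^*(\bar x^k)\ne0$.

For smooth $\Sg$, the Floer-theoretic counterpart of the next theorem is proved in \cite[Theorem A and Corollary 1.2]{GL1} and \cite[Lemma 4.1]{GL2}. The idea of combining the Smith inequality with a comparison of Euler characteristics also appears in \cite{GL1}.

\begin{theorem}\label{rank}
For every $a>0$ the space $\mathcal V^*(a)$ is one-dimensional. Denote its degree by $d(a)$, and put $\Delta(a)=d(a+)-d(a)$.

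(i) If no orbit carries $a$, then $\Delta(a)=0$.

(ii) Suppose that $x$ carries $a=k\tau_x$. Then no orbit geometrically distinct from $x$ carries $a$. The space $C^*(x^k)\oplus C^*(\bar x^k)$ is two-dimensional, with degrees $d(a)$ and $d(a)+\Delta(a)-1$, and the restriction map from $\mathcal V^*(a)$ to this space is injective.

(iii) For every jump time $T$,
\begin{equation}\label{2.6}
\sum_{[x]:\ x\ {\rm carries}\ K_x\tau_x}\Delta(K_x\tau_x)\ge n.
\end{equation}
\end{theorem}

\begin{proof}
Let $\beta(a)$ and $\chi(a)$ be the dimension and the Euler characteristic of $\mathcal V^*(a)$. By (\ref{2.2}) and (S1) we have $\beta(2a)\ge\beta(a)$, and hence $\beta\ge1$. By Lemmas \ref{GM} and \ref{depth}, $\beta$ is bounded. Its maximum $\beta_0$ is attained on an open interval $I$, and therefore on every interval $2^sI$, $s\in\N$.

If $\tau_x=\tau_0$, then $x^1$ minimizes $\Phi$, so $C^*(x^1)$ is $\Z_2$ in degree $0$. Let $T$ be a jump time. By the choice of $\delta$, the critical rays with level in $[T+\delta,T+\delta+\tau_0]$ are the rays $x^{K_x+1}$ with $\tau_x=\tau_0$. By Lemmas \ref{depth} and \ref{rec}, $\mathcal V^*(T+\delta)$ is supported in the degrees $R_x$ of these orbits. These degrees are even, so $\chi(T+\delta)=\beta(T+\delta)$.

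Choose a jump time $T$ with $T+\delta\in\bigcup_s2^sI$. Then choose a second such time $T'$, with integers $K'_x$, for which (\ref{2.5}) holds with $l_0=\max_xK_x$. The critical rays with level between $T'+\delta$ and $T+T'+\delta$ are the rays $x^{K_x'+l}$ with $1\le l\le K_x$. Up to even shifts, their critical groups are those of the rays below $T+\delta$. Since $\chi(a)=1-\sum_{\Phi(u)<a}\chi(C^*(u))$, we obtain
$$\beta_0\ge\chi(T+T'+\delta)=\chi(T'+\delta)+\chi(T+\delta)-1=2\beta_0-1.$$
Thus $\beta\equiv1$.

The map $\mathcal V^*(a+)\to\mathcal V^*(a)$ is now either an isomorphism or zero. By (\ref{2.3}), in the first case all critical groups at level $a$ vanish. In the second case there are exact sequences
$$0\to\mathcal V^j(a)\to\bigoplus_{\Phi(u)=a}C^j(u)\to\mathcal V^{j+1}(a+)\to0.$$
For each $x$ and $k$ the number $\dim C^*(x^k)+\dim C^*(\bar x^k)$ is even. For odd $k$ this follows from (\ref{2.2}), and for even $k$ it then follows from Lemma \ref{double}. So only one class $[x]$ contributes to the middle term. This proves (i) and (ii).

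By (ii), just one class $[x]$ has period $\tau_0$. For any jump time $T$ we have seen that $d(T+\delta)=R_x$. The only critical rays with level in $[T-\delta-\tau_0,T-\delta)$ are $x^{K_x-1}$ and $\bar x^{K_x-1}$. Lemmas \ref{depth} and \ref{rec}, together with (I3), give
$$d(T-\delta)=R_x-i_+(x)+1\le R_x-n.$$
By (i) and (ii), the left side of (\ref{2.6}) equals $d(T+\delta)-d(T-\delta)$. This proves (iii).
\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

We keep the assumption that $\Jb(\Sg)$ is finite. In view of (\ref{2.6}), it remains to bound $\Delta$ from above.

\begin{definition}
A critical ray $u$ at level $a$ is {\it linking} if the restriction $H^*(E,X^a)\to C^*(u)$ is nonzero. A level $a=k\tau_x$ carried by $x$ is {\it balanced} if both $x^k$ and $\bar x^k$ are linking.
\end{definition}

By Theorem \ref{rank}(ii), at a level carried by $x$ at least one of the two rays is linking. At a balanced level both critical groups lie in degree $d(a)$, so $\Delta(a)=1$. The main step is the following estimate for the other levels.

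\begin{theorem}\label{key}
Suppose that $x$ carries a level $a$ which is not balanced. Then $\Delta(a)\le\kappa(x)$. If moreover $n\le2$, then $\Delta(a)\le0$.
\end{theorem}

We need an inequality of Borsuk--Ulam type. For $\Lambda=\{1,\sigma\}$ it is a variational analogue of the halving transfer of \cite[Proposition 3.1]{GL2}.

\begin{lemma}\label{BU}
Let $\Lambda$ be either $\{1,\sigma\}$ or a group of symmetries of $\Sg$ generated by commuting involutions. Let $u\subset E^\Lambda$ be a critical ray at level $a$ which is linking for the restriction of $\Phi$ to $E^\Lambda$. Then $C^*(u)\ne0$. If $C^*(u)$ is one-dimensional, in degree $c$, then $c\le d(a)$, and in the case of equality $u$ is linking for $\Phi$.
\end{lemma}

\begin{proof}
The first assertion is the inequality in (S1). For the second, (S2) shows that $H^*_\Lambda(E,X^a)$ and $C^*_\Lambda(u)$ are free over $H^*(B\Lambda)$ on generators $e$ and $e'$ of degrees $d(a)$ and $c$. Restriction sends $e$ to $Pe'$, where $P\in H^{d(a)-c}(B\Lambda)$.

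By (S1), after localization this map is the corresponding restriction for the fixed sets, tensored with the localized ring. The latter map is nonzero by hypothesis. Hence $P\ne0$, and so $c\le d(a)$. If $c=d(a)$, then $P=1$, and by (S2) the restriction is nonzero in ordinary cohomology.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{key}}]
Write $a=2^rk_0\tau_x$ with $k_0$ odd. For $0\le j\le r$ put
$$k_j=2^jk_0,\qquad a_j=k_j\tau_x,\qquad \Delta_j=\Delta(a_j),$$
and for $1\le j\le r$ put
$$o_j=i(x^{k_j})-i(x^{k_{j-1}}),\qquad z_j=\nu(x^{k_j})-\nu(x^{k_{j-1}}).$$
A root of unity with $\om^{k_j}=1\ne\om^{k_{j-1}}$ has order $2^j$ times an odd number. So Lemma \ref{bott} gives the following.
\begin{itemize}
\item For $j\ge2$, the numbers $o_j$ and $z_j$ do not change when $x$ is replaced by $\bar x$.
\item $2(z_1+\dots+z_r)$ is at most the number of multipliers which are roots of unity of even order.
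\item $2(z_2+\dots+z_r)$ is at most the number of those whose order is divisible by $4$.
\end{itemize}
Let $s$ be the least index such that $x$ carries $a_s$. By Lemma \ref{double}, $x$ carries $a_j$ for all $j\ge s$. We distinguish two cases.

\medskip
{\bf Case I.} $s=0$.

The involution $\sigma$ exchanges $x^{k_0}$ and $\bar x^{k_0}$. One of these rays is linking, hence both are, and $a_0$ is balanced. By Lemma \ref{double} and Theorem \ref{rank}(ii), the groups $C^*(x^{k_j})$ and $C^*(\bar x^{k_j})$ are one-dimensional for every $j$. Their degrees $c_j$ and $\bar c_j$ satisfy
\begin{equation}\label{3.1}
\{c_j,\bar c_j\}=\{d(a_j),\ d(a_j)+\Delta_j-1\}.
\end{equation}

Let $t\ge1$ be the least index such that $a_t$ is not balanced. By (\ref{2.2}), Lemma \ref{BU} applies with $\Lambda=\{1,\sigma\}$ to both rays at level $a_t$. Thus $c_t,\bar c_t\le d(a_t)$, and one of these inequalities is strict because $a_t$ is not balanced. By (\ref{3.1}),
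\begin{equation}\label{3.2}
\Delta_t\le0.
\end{equation}

We claim that
\begin{equation}\label{3.3}
\Delta_j\le\max\{0,\ \Delta_{j-1}+z_j\}\qquad(2\le j\le r).
\end{equation}
The claim is symmetric in $x$ and $\bar x$, so we may assume that $x^{k_{j-1}}$ is linking. Then $\bar c_{j-1}-c_{j-1}=\Delta_{j-1}-1$, and Lemma \ref{BU} gives $c_j\le d(a_j)$. If $c_j<d(a_j)$, then $\Delta_j\le0$ by (\ref{3.1}). If $c_j=d(a_j)$, then (\ref{3.1}) and Lemma \ref{double}(i), applied to $x$ and to $\bar x$, give
$$\Delta_j-1=\bar c_j-c_j\le(\bar c_{j-1}+o_j+z_j)-(c_{j-1}+o_j)=\Delta_{j-1}-1+z_j.$$
This proves (\ref{3.3}). From (\ref{3.2}) and (\ref{3.3}) we conclude that
\begin{equation}\label{3.4}
\Delta(a)\le z_{t+1}+\dots+z_r\le\kappa(x).
\end{equation}

{\bf Case II.} $s\ge1$.

Here $C^*(x^{k_0})=0$, so $\nu(x^{k_0})>0$. By Lemma \ref{bott}, some multiplier of $x$ is a root of unity of odd order. Hence $2\kappa(x)$ counts all multipliers which are roots of unity of even order.

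Both $C^*(x^{k_{s-1}})$ and $C^*(\bar x^{k_{s-1}})$ vanish. By Lemma \ref{double}, $C^*(x^{k_s})$ and $C^*(\bar x^{k_s})$ have even dimension. After exchanging $x$ and $\bar x$ if necessary, their dimensions are $2$ and $0$. By Lemma \ref{double} and Theorem \ref{rank}(ii), $C^*(x^{k_j})$ is then two-dimensional, of width $|\Delta_j-1|$, for all $j\ge s$. Parts (ii) and (iii) of Lemma \ref{double} give
$$|\Delta_s-1|\le z_s-1,\qquad|\Delta_j-1|\le|\Delta_{j-1}-1|+z_j\quad(s<j\le r).$$
Therefore $z_s\ge1$ and $\Delta(a)\le z_s+\dots+z_r\le\kappa(x)$.

\medskip
This proves the first assertion. It implies the second one for $n=1$, where $\kappa(x)=0$.

Now let $n=2$, so that $x$ has a single pair of multipliers $\om,\om^{-1}$. Case II cannot occur, since it requires roots of unity of both odd and even order. Suppose that Case I occurs with $\Delta(a)\ge1$. By (\ref{3.4}) there is $l>t$ with $z_l\ne0$. Then $\om$ is a root of unity whose order is $2^l$ times an odd number, and $l\ge2$. Consequently $z_l=1$, and $z_j=0$ for $j\ne l$, both for $x$ and for $\bar x$.

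Since $\det(M_x+I)=4|1+\om|^2>0$, the index $i_{-1}$ is even by (I4). We have $c_0=\bar c_0$, so Lemmas \ref{double}(i) and \ref{bott} give
$$c_{l-1}-\bar c_{l-1}=i^-(x)-i^-(\bar x)\equiv i_{-1}\equiv0\pmod2.$$
By (\ref{3.1}), $\Delta_{l-1}$ is odd. By (\ref{3.2}) and (\ref{3.3}) it is nonpositive, so $\Delta_{l-1}\le-1$. Now (\ref{3.3}) gives $\Delta_l\le0$, and then $\Delta_r\le0$. This contradiction completes the proof.
\end{proof}

We prove Theorem \ref{T2} first, because part of its proof is used for Theorem \ref{T1}.

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
Let $T$ be a jump time, and suppose that $x$ carries $a=K_x\tau_x$. If $a$ is balanced, then $\Delta(a)=1$. Otherwise $\Delta(a)\le\kappa(x)$ by Theorem \ref{key}. So the first assertion follows from (\ref{2.6}).

For the second we argue as in \cite{GL1}, where $A=-I_n$. Suppose that $Ax\ne x$ for a symmetry $A$. The brake orbit $Ax$ also carries $a$, so $Ax=\bar x$ by Theorem \ref{rank}(ii). Hence $C^*(x^{K_x})\cong C^*(\bar x^{K_x})$, and the two degrees in Theorem \ref{rank}(ii) coincide. We have shown that
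\begin{equation}\label{3.5}
\Delta(K_x\tau_x)=1\quad\mbox{if $x$ carries $K_x\tau_x$ and $Ax\ne x$ for some symmetry $A$.}
\end{equation}
Inserting this in (\ref{2.6}) finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
Put $m=\dim F_\Gamma$. If $m=0$, the theorem follows from (\ref{2.6}) and (\ref{3.5}). Let $m\in\{1,2\}$.

The subspace $F_\Gamma\times F_\Gamma$ is preserved by $J$, $N$ and $H'$. Hence $\Sg^\Gamma\in\Hc(2m)$, and its brake orbits are the brake orbits of $\Sg$ which are fixed pointwise by $\Gamma$. Their multipliers on $\Sg^\Gamma$ are among their multipliers on $\Sg$. The Legendre transform of the restriction of $H$ is the restriction of $G$. Therefore the dual functional of $\Sg^\Gamma$ is the restriction of $\Phi$ to $E^\Gamma$. All the results above apply to $\Sg^\Gamma$, and we denote its jump function by $\Delta^\Gamma$.

The hypersurface $\Sg^\Gamma$ carries exactly $m$ geometrically distinct brake orbits. For $m=1$ this is clear, since $\Sg^\Gamma$ is a closed curve. For $m=2$ we use two known theorems. A smooth convex hypersurface of positive curvature in $\R^4$ is dynamically convex \cite{HWZ}. A smooth dynamically convex star-shaped hypersurface in $\R^4$ which is invariant under $N$ carries either two or infinitely many brake orbits \cite[Theorem 2.5]{FK}. The second alternative is excluded because $\Jb(\Sg)$ is finite.

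Use the same $D$ for $\Sg$ and $\Sg^\Gamma$, and take $\delta$ and $\eta$ small enough for both. An $\eta$-recurrent $T$ for $\Sg$ is then a jump time for both hypersurfaces, with the same integers $K_x$. Apply (\ref{2.6}) to $\Sg^\Gamma$. The sum has at most $m$ terms and is at least $m$. By the second assertion of Theorem \ref{key}, a term $\Delta^\Gamma(K_x\tau_x)$ equals $1$ if the level is balanced for $\Sg^\Gamma$, and is nonpositive otherwise. So there are $m$ terms, and all these levels are balanced. In other words, for every brake orbit $x$ on $\Sg^\Gamma$, both $x^{K_x}$ and $\bar x^{K_x}$ are linking for the restriction of $\Phi$ to $E^\Gamma$.

Now regard such an $x$ as a brake orbit on $\Sg$, and put $a=K_x\tau_x$. By Lemma \ref{BU} with $\Lambda=\Gamma$, both $C^*(x^{K_x})$ and $C^*(\bar x^{K_x})$ are nonzero. By Theorem \ref{rank}(ii) they are one-dimensional, and their degrees are $d(a)$ and $d(a)+\Delta(a)-1$ in some order. By Lemma \ref{BU} again, neither degree exceeds $d(a)$. Thus $\Delta(a)\le1$.

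Every other brake orbit on $\Sg$ is moved by some element of $\Gamma$, so (\ref{3.5}) applies to it. Hence each term of (\ref{2.6}) for $\Sg$ is at most $1$. There are therefore at least $n$ terms, and ${}^\#\Jb(\Sg)\ge n$.
\end{proof}

\begin{proof}[{\bf Proofs of Corollaries \ref{C1} and \ref{C2}}]
In Corollary \ref{C1} the unique minimum point of $V$ in $\Om$ has $q''=0$, so after a translation in $q'$ it is the origin. Apply Theorem \ref{T1} to
$$\Sg=\{(p,q)\mid q\in\bar\Om,\ \tfrac12|p|^2+V(q)=h\}$$
and the group generated by $\diag(I_m,-I_{n-m})$. In Corollary \ref{C2}, property (a) gives $\kappa(x)\le1$ and property (b) gives $\kappa(x)=0$. So every summand in Theorem \ref{T2} equals $1$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{T1} works for any $m=\dim F_\Gamma$, provided that $\Sg^\Gamma$ carries exactly $m$ brake orbits and each has $\kappa=0$ as an orbit on $\Sg^\Gamma$. One uses the first assertion of Theorem \ref{key} in place of the second. A reversible ellipsoid either has this property or carries infinitely many brake orbits. Thus Corollary \ref{C1} holds for every $m$ if $V(\cdot,0)$ is a quadratic polynomial.
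\end{remark}

\begin{remark}\label{R32}
Lemma \ref{double}(ii) is sharp. The function $f(s,v)=s^3-s|v|^2$ on $\R\times\R^z$ is even in $v$ and has an isolated critical point at $0$. Its critical group is two-dimensional, with degrees $1$ and $z$, while that of $f(\cdot,0)$ vanishes. A brake orbit whose even iterates had this local model could contribute $z$ to (\ref{2.6}) by itself. We do not know whether a contribution greater than $1$, from this model or from Case I above, can occur on a hypersurface in $\Hc(2n)$ with finitely many brake orbits. Excluding such contributions would prove (\ref{1.3}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} C. Allday and V. Puppe, {\it Cohomological Methods in Transformation Groups}. Cambridge Univ. Press, 1993.

\bibitem{ABL} A. Ambrosetti, V. Benci and Y. Long, A note on the existence of multiple brake orbits. {\it Nonlinear Anal.} 21 (1993), 643--649.

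\bibitem{Ch} K. C. Chang, {\it Infinite Dimensional Morse Theory and Multiple Solution Problems}. Birkh\"auser, 1993.

\bibitem{CGG} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures. arXiv:2410.13093.

\bibitem{Ek} I. Ekeland, {\it Convexity Methods in Hamiltonian Mechanics}. Springer, 1990.

\bibitem{FK} U. Frauenfelder and J. Kang, Real holomorphic curves and invariant global surfaces of section. {\it Proc. London Math. Soc.} 112 (2016), 477--511.

\bibitem{GL1} R. Gao and X. Li, Rank-one filtered wrapped Floer homology with applications to the multiplicity of brake orbits. arXiv:2612.40146.

\bibitem{GL2} R. Gao and X. Li, Multiplicity and stability of brake orbits: a Floer-theoretic approach via localization. arXiv:2612.40456.

\bibitem{GGP} R. Giamb\`o, F. Giannoni and P. Piccione, Multiple orthogonal geodesic chords and a proof of Seifert's conjecture on brake orbits. arXiv:2002.09687.

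\bibitem{GM} D. Gromoll and W. Meyer, On differentiable functions with isolated critical points. {\it Topology} 8 (1969), 361--369.

\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, The dynamics on three-dimensional strictly convex energy surfaces. {\it Ann. of Math.} 148 (1998), 197--289.

\bibitem{LZ1} C. Liu and D. Zhang, Iteration theory of $L$-index and multiplicity of brake orbits. {\it J. Differential Equations} 257 (2014), 1194--1245.

\bibitem{LZ2} C. Liu and D. Zhang, Seifert conjecture in the even convex case. {\it Comm. Pure Appl. Math.} 67 (2014), 1563--1604.

\bibitem{Lo} Y. Long, {\it Index Theory for Symplectic Paths with Applications}. Birkh\"auser, 2002.

\bibitem{LZZ} Y. Long, D. Zhang and C. Zhu, Multiple brake orbits in bounded convex symmetric domains. {\it Adv. Math.} 203 (2006), 568--635.

\bibitem{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in $\R^{2n}$. {\it Ann. of Math.} 155 (2002), 317--368.

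\bibitem{MW} J. Mawhin and M. Willem, {\it Critical Point Theory and Hamiltonian Systems}. Springer, 1989.

\bibitem{Ra} P. H. Rabinowitz, On the existence of periodic solutions for a class of symmetric Hamiltonian systems. {\it Nonlinear Anal.} 11 (1987), 599--611.

\bibitem{Se} H. Seifert, Periodische Bewegungen mechanischer Systeme. {\it Math. Z.} 51 (1948), 197--216.

\bibitem{Sz} A. Szulkin, An index theory and existence of multiple brake orbits for star-shaped Hamiltonian systems. {\it Math. Ann.} 283 (1989), 241--255.

\bibitem{ZL} D. Zhang and C. Liu, Multiple brake orbits on compact convex symmetric reversible hypersurfaces in $\R^{2n}$. arXiv:1111.0722.

\end{thebibliography}

\end{document}
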